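\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The minimax redundancy of limited-delay lossy coding of individual sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arbitrary sequence of length $n$ is to be encoded at a fixed rate and with
bounded delay, with expected distortion close to that of the best code in a
reference class. We give a scheme, randomized only at the encoder, whose
redundancy relative to the quantizers of a given rate is $O(n^{-1/2})$. This
matches the known lower bound and settles the order of the redundancy in the
zero-delay problem of Linder and Lugosi. Relative to $N$ codes of bounded delay
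and memory, the redundancy is $O(\sqrt{(\ln N)/n}+(\ln N)^2/n)$. Both terms are
shown to be necessary in general.
\end{abstract}

\section{Introduction}

In zero-delay lossy coding, an encoder observes $x_1,x_2,\ldots$ and after each
letter sends one of $M$ channel symbols. The decoder must reproduce the letter
at once. When nothing is assumed about the origin of the sequence, a scheme is
judged by its distortion redundancy: the largest amount by which its expected
average distortion on $n$ letters exceeds that of the best code, chosen in
hindsight, from a reference class. The basic example is the class of $M$-level
scalar quantizers on $[0,1]$ under squared error.

Linder and Lugosi \cite{LL01} introduced this problem and obtained redundancy
$O(n^{-1/5}\ln n)$ for scalar quantizers, using randomization shared by the
encoder and decoder. Weissman and Merhav \cite{WM02} dispensed with shared
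randomization and improved the bound to $O(n^{-1/3}\ln n)$. They also obtained
$O(n^{-1/3})$ for any finite class of codes with limited delay and memory.
Gy\"orgy, Linder and Lugosi \cite{GLL04} gave efficient implementations and a
lower bound of order $n^{-1/2}$ for scalar quantizers. Related work treats noisy
channels \cite{MW06}, changing quantizers \cite{GLL08}, and side information
\cite{RM11}.

The best upper bounds known to us are due to Gy\"orgy and Neu \cite{GN14}.
Building on the shrinking dartboard algorithm of Geulen, V\"ocking and Winkler
\cite{GVW10}, they obtained $O(\sqrt{(\ln n)/n})$ for a fixed finite class and
$O((\ln n)/\sqrt n)$ for scalar quantizers. The exact order remained open. The
difficulty is that the reference codes occupy the whole channel, so every bit
used to instruct the decoder displaces a source letter. Algorithms of this kind
change codes about $\sqrt n$ times, and it takes about $\ln n$ bits to specify
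the time of a change or to describe a new quantizer.

Here we show that the order is $n^{-1/2}$ for quantizers. For finite classes we
determine the worst-case order jointly in $n$ and the size of the class. Our
decoder stores two codes, and most changes consist of a one-bit choice between
them. The stored codes are drawn from a slowly moving distribution. The main
step is a prediction inequality in which the variation of this distribution
\emph{reduces} the regret, by enough to pay for describing their replacements.

\section{The Sequential Coding Setting}
\label{setting}

Fix alphabets $\X$ and $\hat\X$, a distortion measure
$\rho:\X\times\hat\X\to[0,1]$, and an integer $M\ge2$. Write
$[M]=\{1,\ldots,M\}$. A {\em scheme with delay} $\delta\ge0$ converts a sequence
$\bx=(x_1,x_2,\ldots)$ into channel symbols and reproductions
\[
y_t=f_t(x_1,\ldots,x_{t+\delta},U)\in[M],\qquad
\hat x_t=g_t(y_1,\ldots,y_t)\in\hat\X .
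\]
Here $U$ is a random variable available only to the encoder, and $\bx$ does not
depend on $U$. A {\em reference code with delay $\delta$ and memory $s$} is a
scheme that does not use $U$, and for which $g_t$ depends only on the symbols
$y_j$ with $t-s\le j\le t$. Its encoder may use the entire past.

When $\bx$ is fixed, $\ell_t(c)$ denotes the distortion of the reference code
$c$ at time $t$. Note that an encoder with delay $\delta$ can compute
$\ell_t(c)$ at time $t$. The {\em minimax redundancy} of a class $\F$ of such
codes is
\[
R_n(\F)=\inf\ \sup_{\bx}\ \frac1n\left(\E\sum_{t=1}^n\rho(x_t,\hat x_t)
-\inf_{c\in\F}\sum_{t=1}^n\ell_t(c)\right),
\]
where the first infimum is over all schemes with delay $\delta$. Clearly
$R_n(\F)\le1$.

In what follows, products, quotients and inequalities of vectors are taken
coordinatewise, and $\|\cdot\|$ is the $\ell_1$ norm. The {\em variation} of a
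sequence of vectors is
\[
V_n(r)=\sum_{t=1}^n\|r_{t+1}-r_t\| .
\]
The letter $C$ denotes an absolute constant, not always the same.

Our scheme consists of a weighting rule and a transmission protocol. The
{\em weighting rule} has parameters $0<\eta\le1/2$, $0<w\le1/4$ and $\Delta>0$.
Its input is a sequence $h_1,h_2,\ldots\in\mathbb R^m$ such that the coordinates
of each $h_t$ differ by at most $\Delta$. Let $p_1=u_1$ be the uniform
probability vector, and define
\begin{gather}
z_t=\frac{\ip{p_t}{h_t}-h_t}{\Delta},\qquad p_{t+1}=p_t\,(1+\eta z_t),
\label{defp}\\
u_{t+1}(i)=\text{the point of }
\left[\frac{p_{t+1}(i)}{1+w},\frac{p_{t+1}(i)}{1-w}\right]
\text{ nearest to }u_t(i).
\label{defu}
\end{gather}
As $|z_t|\le1$ and $\ip{p_t}{z_t}=0$, each $p_t$ is a positive probability
vector. The vector $\mu_t=p_t/u_t-1$ satisfies $|\mu_t|\le w$. The output of the
rule is the pair of positive probability vectors
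\begin{equation}
\label{defq}
q_t=p_t\,\bigl(1+\mu_t-\ip{p_t}{\mu_t}\bigr),\qquad r_t=u_t/\|u_t\| ,
\end{equation}
which depend only on $h_1,\ldots,h_{t-1}$. Thus $r_t$ lags behind $p_t$, while
$q_t$ is displaced in the direction in which $p_t$ has been moving.

The {\em protocol} applies to a finite class whose codes are labelled by strings
of $L$ bits. It takes a number $0<\lambda\le1$ and positive probability vectors
$q_t,r_t$ on the class, determined by $\ell_1,\ldots,\ell_{t-1}$, such that
\begin{equation}
\label{cond}
|\ln(q_t/r_t)|\le\frac15,\qquad |\ln(q_{t+1}/q_t)|\le\frac{\lambda}{10}.
\end{equation}
Put $a_1=q_1$ and $a_t=q_{t-1}+\lambda^{-1}(q_t-q_{t-1})$ for $t\ge2$, and let
$b_t=a_t/r_t-1$. It is shown below that $|b_t|\le1/2$.

\begin{enumerate}
\item {\em Stored codes.} The encoder generates two independent Markov chains
$(I_t)$ and $(J_t)$, each with distribution $r_t$ at time $t$. Successive states
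are maximally coupled, so each chain moves between times $t$ and $t+1$ with
probability $\frac12\|r_{t+1}-r_t\|$. It sets $K_t=I_t$ with probability
$\frac12(1+b_t(I_t)-b_t(J_t))$, and $K_t=J_t$ otherwise.

\item {\em Update times.} Independently of step 1, the encoder draws a period
$G$ with
\[
\PP\{G=g\}=g\lambda^2(1-\lambda)^{g-1},\qquad g\ge1,
\]
and a uniform residue $\Theta$ modulo $G$. The update times are $1$ and the
positive integers congruent to $\Theta$ modulo $G$. Let $\tau(t)$ be the last
update time not exceeding $t$.

\item {\em Messages.} The encoder keeps a first-in first-out queue of bits.
Initially it holds a header of $2\lceil\log_2(n+1)\rceil$ bits, giving the first
two positive integers congruent to $\Theta$, each truncated at $n+1$. At each
update time $t$ a message is appended. Its first two bits say which of $I_t,J_t$
differ from their values at the preceding update; at time $1$ both count as
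changed. Its third bit says whether $K_t=I_t$. The labels of the changed codes
follow.

\item {\em Transmission.} If the queue is now nonempty, $t$ is a {\em control
time}, and the first bit is removed and sent. Otherwise the encoder sends the
symbol that the reference code $K_{\tau(t)}$, run on $\bx$ from the beginning,
sends at time $t$. If $[t-s,t]$ contains no control time, the decoder applies
the decoding map of $K_{\tau(t)}$. At other times it outputs a fixed letter.
\end{enumerate}

\begin{thm}
\label{thm1}
Let $\F$ consist of $N\ge2$ reference codes with delay $\delta$ and memory $s$.
Then for every $n\ge1$,
\[
R_n(\F)\le C\left(\sqrt{\frac{(s+1)\ln N}{n}}+\frac{(\ln N)^2}{n}\right).
\]
The bound is attained by the protocol with the weights
(\ref{defp})--(\ref{defq}), for suitable parameters.
\end{thm}

For infinite classes we apply the weighting rule at many resolutions. Define
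$\mathrm{dist}(c,c')=\sup_{\bx,t}|\ell_t(c)-\ell_t(c')|$.

\begin{thm}
\label{thm2}
Let $\F$ be a class of reference codes with delay $\delta$ and memory $s$, and
let $D$ be a positive integer. Suppose that for each $k\ge1$ there is a set
$\F_k\subseteq\F$ of at most $2^{Dk}$ codes such that every code in $\F$ is
within distance $2^{-k}$ of a member of $\F_k$. Then for every $n\ge2$,
\[
R_n(\F)\le C\left(\sqrt{\frac{(s+1)D}{n}}+\frac{D^2(\ln n)^5}{n}\right).
\]
\end{thm}

\begin{cor}
\label{cor1}
Let $\X=\hat\X=[0,1]^d$ and $\rho(x,y)=d^{-1}\sum_j(x_j-y_j)^2$. Let
$\mathcal Q$ be the class of all quantizers with at most $M$ values, regarded as
codes with $\delta=s=0$. There are constants $0<c_M\le C_{M,d}<\infty$ such that
for every $n\ge1$,
\[
\frac{c_M}{\sqrt n}\ \le\ R_n(\mathcal Q)\ \le\ \frac{C_{M,d}}{\sqrt n}.
\]
\end{cor}

The problem of Linder and Lugosi is the case $d=1$. We do not determine the best
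dependence of the constants on $M$ and $d$.

\medskip
\noindent{\bf Example:} As in \cite{GLL08}, consider codes that switch at most
$j$ times among $N_0$ given quantizers during the first $n$ letters. There are
at most $(nN_0)^{j+1}$ of them. Theorem \ref{thm1} gives redundancy
$O(\sqrt{(j+1)\ln(nN_0)/n})$ whenever $(j+1)\ln(nN_0)\le n^{1/3}$.

\medskip
\noindent{\bf Remark:} Several ingredients have appeared elsewhere. Recursion
(\ref{defp}) is a form of the Prod algorithm \cite{CMS07}, and (\ref{defu}) is
the play operator of hysteresis theory \cite{KP89} on a logarithmic scale.
Negative regret terms are used to offset other costs in \cite{ALNS17}. Coupling
successive choices so that they seldom change is the principle of lazy
prediction algorithms \cite{KV05,GVW10}. A related way of producing a prescribed
distribution from two samples is used in \cite{DFGR19}.

\medskip
The first term in Theorem \ref{thm1} is the usual rate for prediction with $N$
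experts. The second, which dominates when $n<(\ln N)^3$, is a cost of
communication. Neither can be removed.

\begin{thm}
\label{thm3}
For every $M\ge2$ there is $c_M>0$ with the following property. For every
$N\ge2$ there are finite alphabets, a distortion measure with values in $[0,1]$,
and a class $\F$ of $N$ codes with $\delta=s=0$ such that for all $n\ge1$,
\[
R_n(\F)\ge c_M\min\left\{1,\ \sqrt{\frac{\ln N}{n}}+\frac{(\ln N)^2}{n}\right\}.
\]
This remains true if the decoder is given $U$.
\end{thm}

Thus, for fixed $M$, the largest minimax redundancy of a class of $N$ memoryless
zero-delay codes is determined up to a constant factor for all $N$ and $n$.
Theorem \ref{thm1} is proved in the next section, following two lemmas.
Theorem \ref{thm2} and its corollary are proved in Section \ref{PT2}, and
Theorem \ref{thm3} in Section \ref{PT3}.

\section{Proof of Theorem \ref{thm1}}
\label{PT1}

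\begin{lem}
\label{weights}
The output of the weighting rule satisfies
\begin{equation}
\label{stable}
|\ln(q_t/r_t)|\le7w,\qquad |\ln(q_{t+1}/q_t)|\le12\eta,\qquad
\|r_{t+1}-r_t\|\le2\eta .
\end{equation}
Moreover, for every $n\ge1$,
\begin{equation}
\label{regret}
\sum_{t=1}^n\ip{q_t}{h_t}+\frac{w\Delta}{6\eta}\,V_n(r)
\ \le\ \min_i\sum_{t=1}^nh_t(i)+\Delta\left(\frac{\ln m}{\eta}+3\eta n\right).
\end{equation}
\end{lem}

\noindent{\bf Proof:} Recall that $|\ln(1+x)|\le2|x|$ for $|x|\le1/2$. This gives
$|\ln(q_t/p_t)|\le4w$. Since $\|u_t\|$ lies between $(1+w)^{-1}$ and
$(1-w)^{-1}$, and $p_t/r_t=(1+\mu_t)\|u_t\|$, we also have
\[
|\ln(p_t/r_t)|\le\ln\frac{1+w}{1-w}\le3w .
\]
The first bound in (\ref{stable}) follows.

By (\ref{defu}), each coordinate of $1+\mu_{t+1}$ is the point of $[1-w,1+w]$
nearest to the corresponding coordinate of
$p_{t+1}/u_t=(1+\mu_t)(1+\eta z_t)$. Hence
\begin{equation}
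\label{dmu}
|\mu_{t+1}-\mu_t|\le(1+w)\eta\le2\eta .
\end{equation}
As $\|p_{t+1}-p_t\|\le\eta$, the number $\ip{p_t}{\mu_t}$ changes by at most
$3\eta$ in one step. Thus $q_t/p_t$, which is always at least $1/2$, changes by
at most $5\eta$, and its logarithm by at most $10\eta$. Since
$|\ln(p_{t+1}/p_t)|\le2\eta$, the second bound follows.

The interval in (\ref{defu}) contains $u_t(i)(1+\eta z_t(i))$, so
$|u_{t+1}-u_t|\le\eta u_t$. By the triangle inequality,
\[
\|r_{t+1}-r_t\|\le\frac{2\|u_{t+1}-u_t\|}{\|u_t\|}.
\]
This yields the third bound, and also
\begin{equation}
\label{vru}
V_n(r)\le2(1+w)V_n(u)\le3V_n(u).
\end{equation}

We turn to (\ref{regret}). Using $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, we find
for each $i$ that
\[
0\ge\ln p_{n+1}(i)\ge-\ln m+\eta\sum_{t=1}^nz_t(i)-\eta^2n .
\]
Consequently
\begin{equation}
\label{prod}
\sum_{t=1}^n\ip{p_t}{h_t}\le\min_i\sum_{t=1}^nh_t(i)
+\Delta\left(\frac{\ln m}{\eta}+\eta n\right).
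\end{equation}

It remains to compare $q_t$ with $p_t$. The function $\Psi(p,u)=(p-u)^2/(2u)$ is
jointly convex for $u>0$. Its gradient is $(\mu,\,-\mu-\mu^2/2)$, where
$\mu=p/u-1$. Fix a coordinate, omit it from the notation, and write
$\Psi_t=\Psi(p_t,u_t)$. By convexity,
\[
\Psi_{t+1}-\Psi_t\le\mu_{t+1}(p_{t+1}-p_t)
-\left(\mu_{t+1}+\tfrac12\mu_{t+1}^2\right)(u_{t+1}-u_t).
\]
If $u_{t+1}>u_t$ then $\mu_{t+1}=w$, and if $u_{t+1}<u_t$ then $\mu_{t+1}=-w$.
In all cases the subtracted term is at least $\frac w2|u_{t+1}-u_t|$. By
(\ref{defp}) and (\ref{dmu}), therefore,
\[
\Psi_{t+1}-\Psi_t+\frac w2\,|u_{t+1}-u_t|\ \le\ \eta\,p_t\mu_tz_t+2\eta^2p_t .
\]
Sum this over the coordinates and over $t\le n$. We have $\Psi_1=0$,
$\Psi_{n+1}\ge0$, and by (\ref{defq}),
\[
\Delta\sum_ip_t(i)\mu_t(i)z_t(i)=\ip{p_t}{h_t}-\ip{q_t}{h_t}.
\]
It follows that
\[
\sum_{t=1}^n\ip{q_t}{h_t}+\frac{w\Delta}{2\eta}\,V_n(u)
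\le\sum_{t=1}^n\ip{p_t}{h_t}+2\Delta\eta n .
\]
Together with (\ref{vru}) and (\ref{prod}) this proves (\ref{regret}). $\Box$

\begin{lem}
\label{protocol}
Under (\ref{cond}) the protocol defines a scheme with delay $\delta$ for the
first $n$ letters, and for every $\bx$,
\[
\E\sum_{t=1}^n\rho(x_t,\hat x_t)\le\sum_{t=1}^n\ip{q_t}{\ell_t}+L\,V_n(r)+B,
\]
where $B=(s+3)(1+\lambda n)+2L+2\lceil\log_2(n+1)\rceil$.
\end{lem}

\noindent{\bf Proof:} Fix $\bx$, so that $q_t$, $r_t$ and $\ell_t$ are not
random. From (\ref{cond}),
\[
|q_t-r_t|\le\frac{r_t}{4},\qquad
|q_t-q_{t-1}|\le\frac{\lambda q_t}{5}\le\frac{\lambda r_t}{4}.
\]
Since $a_1=q_1$ and $a_t=q_t+(\lambda^{-1}-1)(q_t-q_{t-1})$ for $t\ge2$, we get
$|b_t|\le1/2$. Thus step 1 is well defined. The coordinates of $a_t$ sum to one,
so $\ip{r_t}{b_t}=0$. By the symmetry between the two stored codes,
\begin{equation}
\label{lawK}
\PP\{K_t=i\}=2\sum_jr_t(i)r_t(j)\,\frac{1+b_t(i)-b_t(j)}{2}=a_t(i).
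\end{equation}

Next we check that the decoder can follow the protocol. The header has known
length and determines the update times up to $n$. The length of each message is
determined by its first two bits. After the header, $t$ is a control time
exactly when the number of update times up to $t$ exceeds the number of messages
completely received before $t$. By induction the decoder recognizes all control
times. At any other time it has received every message issued so far, and hence
knows $K_{\tau(t)}$.

For each $t$ and each $k\ge0$,
\[
\PP\{(t-\Theta)\bmod G=k\}=\sum_{g>k}\lambda^2(1-\lambda)^{g-1}
=\lambda(1-\lambda)^k .
\]
The update times are independent of $(K_t)$. By (\ref{lawK}), the distribution
of $K_{\tau(t)}$ is therefore
\begin{equation}
\label{lawtau}
\sum_{k=0}^{t-2}\lambda(1-\lambda)^ka_{t-k}+(1-\lambda)^{t-1}a_1=q_t ,
\end{equation}
where the equality comes from iterating $q_t=\lambda a_t+(1-\lambda)q_{t-1}$.

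Call $t$ {\em regular} if $[t-s,t]$ contains no control time. Every update time
is a control time, so for regular $t$ all symbols sent during $[t-s,t]$ are
those of the single code $K_{\tau(t)}$. The distortion is then
$\ell_t(K_{\tau(t)})$. By (\ref{lawtau}), the regular times contribute at most
$\sum_t\ip{q_t}{\ell_t}$ to the expected distortion.

Each remaining time contributes at most one. It is either a control time, or one
of the $s$ times following a maximal run of control times. Every such run begins
at an update time, and the expected number of update times up to $n$ is at most
$1+\lambda n$. The expected number of labels placed in the queue is at most
$2+V_n(r)$, since after time $1$ a label is needed only if the corresponding
chain has moved since the preceding update. Hence the expected number of
irregular times is at most
\[
2\lceil\log_2(n+1)\rceil+(s+3)(1+\lambda n)+L\,(2+V_n(r)).\qquad\Box
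\]

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}:} As $R_n\le1$, we may assume
$s+1\le n$. Let $L=\lceil\log_2N\rceil$, and apply the weighting rule to
$h_t=\ell_t$ with
\[
\Delta=1,\qquad w=\frac1{35},\qquad
\eta=\min\left\{\frac1{210L},\ \sqrt{\frac{L}{(s+1)n}}\right\}.
\]
By (\ref{stable}), condition (\ref{cond}) holds with $\lambda=120\eta$.
Moreover $w/(6\eta)\ge L$, so the variation term in Lemma \ref{protocol} is
covered by the one in (\ref{regret}). Combining the two lemmas gives
\[
nR_n(\F)\le\frac L\eta+3\eta n+B\le C\left(\sqrt{(s+1)Ln}+L^2\right).\qquad\Box
\]

\section{Proof of Theorem \ref{thm2}}
\label{PT2}

We arrange the codes in a tree, as in chaining arguments for prediction
\cite{CL99,CGGG17}. The cost of variation at a vertex is included in the loss
that it reports to its parent, a device familiar from metrical task systems
\cite{BBBT97}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}:} Again assume $s+1\le n$. Let
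$\kappa=\lceil\log_2n\rceil$ and $L=D\kappa$, and let $\F_0$ consist of any one
code. Form a tree whose vertices at depth $k$ are copies of the members of
$\F_k$, for $0\le k\le\kappa$. The parent of a vertex at depth $k$ is a member
of $\F_{k-1}$ within distance $2^{1-k}$ of it. Delete the vertices that do not
lie on a path from the root to depth $\kappa$. The set of leaves is then
$\F_\kappa$. A vertex at depth $k-1$ has at most $2^{Dk}$ children, and any two
leaves below it are within distance $2^{3-k}$.

Set $\eta=\min\{1/120,\sqrt{D/((s+1)n)}\}$, and for $1\le k\le\kappa$ let
\[
\eta_k=\frac{\eta}{k(k+1)},\qquad w_k=\frac1{35k(k+1)},\qquad
\Delta_k=2^{3-k}+420L\eta .
\]
Then
\begin{equation}
\label{params}
\sum_k\eta_k\le\eta,\qquad \sum_kw_k\le\frac1{35},\qquad
\frac{w_k\Delta_k}{6\eta_k}\ge2L .
\end{equation}

We define losses $h_t(v)$ from the leaves upward. At a leaf $c$ put
$h_t(c)=\ell_t(c)$. At a vertex $v$ of depth $k-1$, apply the weighting rule
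with parameters $\eta_k,w_k,\Delta_k$ to the losses of its children. Call the
output $q_t^v,r_t^v$, and put
\begin{equation}
\label{defh}
h_t(v)=\sum_{v'\text{ child of }v}q_t^v(v')\,h_t(v')+2L\,\|r_{t+1}^v-r_t^v\| .
\end{equation}
To see that the rule is applicable, we claim that at each depth $k$ the loss of
a vertex is an average of $\ell_t$ over the leaves below it, plus a number
between $0$ and $4L\sum_{j>k}\eta_j$. This is clear for $k=\kappa$. If it holds
at depth $k$, the losses of the children of $v$ differ by at most
$2^{3-k}+4L\eta\le\Delta_k$. So Lemma \ref{weights} applies at $v$, and the last
bound in (\ref{stable}) gives the claim at depth $k-1$. The same induction shows
that $h_t(v)$ is determined by $\ell_1,\ldots,\ell_t$, and that $q_t^v,r_t^v$
are determined by $\ell_1,\ldots,\ell_{t-1}$.

By (\ref{regret}) and (\ref{params}), each child $v'$ of $v$ satisfies
\[
\sum_{t=1}^nh_t(v)\le\sum_{t=1}^nh_t(v')
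+\Delta_k\left(\frac{Dk}{\eta_k}+3\eta_kn\right).
\]
Adding these inequalities along the path from the root $o$ to any leaf $c$ gives
\begin{equation}
\label{root}
\sum_{t=1}^nh_t(o)\le\sum_{t=1}^n\ell_t(c)
+C\left(\frac D\eta+\eta n+LD\kappa^4+L\eta^2n\right).
\end{equation}

For a vertex $v$, let $\bar q_t(v)$ be the product of the $q$-weights along the
path from $o$ to $v$, and define $\bar r_t(v)$ likewise. Their restrictions
$q_t,r_t$ to the leaves are probability vectors. By (\ref{stable}) and
(\ref{params}) these satisfy (\ref{cond}) with $\lambda=120\eta$, and
$\bar r_t(v)\le2\bar q_t(v)$ for every $v$.

Pass from $r_t$ to $r_{t+1}$ by updating the $r$-weights one level at a time,
starting with the deepest level. The triangle inequality gives
\[
\|r_{t+1}-r_t\|\le\sum_v\bar r_t(v)\,\|r_{t+1}^v-r_t^v\|,
\]
where the sum is over the internal vertices. Expanding (\ref{defh}), we obtain
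\[
h_t(o)=\ip{q_t}{\ell_t}+2L\sum_v\bar q_t(v)\,\|r_{t+1}^v-r_t^v\|
\ \ge\ \ip{q_t}{\ell_t}+L\,\|r_{t+1}-r_t\| .
\]

Now run the protocol on $\F_\kappa$, whose members have labels of $L$ bits. By
Lemma \ref{protocol} its expected total distortion is at most
$\sum_th_t(o)+B$. The total distortion of any code in $\F$ is within
$n2^{-\kappa}\le1$ of that of some leaf. Since $\eta^2n\le D$, it follows from
(\ref{root}) that
\[
nR_n(\F)\le C\left(\sqrt{(s+1)Dn}+D^2\kappa^5\right).\qquad\Box
\]

\medskip
The lower bounds use an elementary estimate. Let $S_n$ be a sum of $n$
independent copies of a bounded, centered, nonzero random variable $\xi$.
H\"older's inequality and the bound $\E S_n^4\le3n^2\E\xi^4$ give
\begin{equation}
\label{khin}
\E|S_n|\ge\frac{(\E S_n^2)^{3/2}}{(\E S_n^4)^{1/2}}
\ge\sqrt n\ \frac{(\E\xi^2)^{3/2}}{(3\,\E\xi^4)^{1/2}} .
\end{equation}

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}:} For the upper bound it suffices to
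compete with nearest neighbor quantizers. Divide $[0,1]$ into $2^k$ equal
intervals, and move each coordinate of each codepoint to the midpoint of its
interval. The distortion of any letter changes by at most $2^{-k}$, and there
are at most $2^{Mdk}$ resulting codebooks. Theorem \ref{thm2} therefore applies
with $D=Md$.

The lower bound is of the kind proved in \cite{GLL04}; we include an argument
for completeness. Let the letters be independent and uniform on the $M+1$ points
$(j/M,\ldots,j/M)$, $0\le j\le M$. Given $U$ and the past, a zero-delay scheme
assigns the same reproduction to two of these points, and their distortions sum
to at least $1/(2M^2)$. So its expected distortion at each time is at least
$\rho^*=1/(2M^2(M+1))$.

The value $\rho^*$ is attained by the quantizer $c$ that sends the first two
points to their midpoint and reproduces the others exactly. It is also attained
by the quantizer $c'$ that treats the last two points in this way. With
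$S_n=\sum_t(\ell_t(c)-\ell_t(c'))$, the better of the two has expected total
distortion $n\rho^*-\frac12\E|S_n|$. Now apply (\ref{khin}). $\Box$

\section{Proof of Theorem \ref{thm3}}
\label{PT3}

Let $\X=[M]\times\{0,1\}^N$ and $\hat\X=[M]\times[N]$, and define
\[
\rho\bigl((z,e),(\hat z,i)\bigr)=
\begin{cases}
e(i)/M&\text{if }\hat z=z,\\
1&\text{otherwise.}
\end{cases}
\]
The $i$th code of $\F$ transmits $z$ and reproduces the letter as $(z,i)$.

We use two random sequences $x_t=(Z_t,e_t)$, both independent of $U$. In each,
the $Z_t$ are independent, uniform on $[M]$, and independent of $(e_t)$. We
bound the expected excess distortion from below for every deterministic
zero-delay scheme. Conditioning on $U$ then gives the same bounds for randomized
schemes, whether or not the decoder knows $U$.

\begin{lem}
\label{low1}
If $k=\min\{n,\lfloor\log_2N\rfloor\}$, then $nR_n(\F)\ge\sqrt{kn/6}\,/(2M)$.
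\end{lem}

\noindent{\bf Proof:} Divide the first $km$ times into $k$ blocks of length
$m=\lfloor n/k\rfloor\ge n/(2k)$. Fix a surjection $\beta:[N]\to\{0,1\}^k$ and
independent fair bits $\xi_t$. For $t$ in block $j$ let $e_t(i)=1$ exactly when
$\beta_j(i)\ne\xi_t$. For $t>km$ let $e_t=0$.

Fix $t\le km$ and condition on the past. The decoder has at most $M$ possible
outputs. If some $z\in[M]$ is not the first component of any of them, the
expected distortion is at least $1/M$. Otherwise the outputs are $(z,i(z))$,
$z\in[M]$. The distortion is then at least $e_t(i(Z_t))/M$, which has mean
$1/(2M)$. So the scheme has expected total distortion at least $km/(2M)$.

Some reference code agrees with the majority of the bits in every block. By
(\ref{khin}), the best code has expected total distortion at most
$k(m-\sqrt{m/3})/(2M)$. The lemma follows by subtraction. $\Box$

\begin{lem}
\label{low2}
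If $k=\lfloor\frac14\log_2N\rfloor$ satisfies $4\le k\le n$, then
\[
nR_n(\F)\ge\frac{\min\{k^2,n\}}{12M\ln M}.
\]
\end{lem}

\noindent{\bf Proof:} Let $m=\min\{k,\lfloor n/k\rfloor\}$ and $T=km$, so that
$\frac12\min\{k^2,n\}\le T\le k^2$. Divide the first $T$ times into $k$ blocks
of length $m$. Let $A_1$ be a uniformly chosen subset of $[N]$ of size
$2^{k-1}$. For $1\le j<k$ let $A_{j+1}$ be a uniformly chosen half of $A_j$, and
write $A=(A_1,\ldots,A_k)$. In block $j$ let $e_t(i)=0$ exactly when
$i\in A_j$. For $t>T$ let $e_t=0$.

The code indexed by the single element of $A_k$ has zero distortion. It
therefore suffices to bound the expected total distortion $\Gamma$ of the
scheme. Denote its channel symbols by $Y_t$ and its outputs by
$(\hat Z_t,\hat I_t)$. Write $Y^t=(Y_1,\ldots,Y_t)$, and similarly for $Z$. Let
\[
W=\{\hat I_1,\ldots,\hat I_T\},\qquad X=|W\cap A_1| .
\]
We show that both small and large values of $\E X$ are costly.

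Say that block $j$ is {\em hit} if $\hat I_t\in A_j$ for some $t$ in that block.
The event that an index $i$ is first used in block $j$ and belongs to $A_j$ is
determined by the letters up to the end of that block. Given those letters, such
an index belongs to $A_{j+l}$ with probability $2^{-l}$. Summing over $i$, $j$
and $l\ge0$ shows that the expected number of blocks hit is at most $2\,\E X$.
In a block that is not hit, every letter has distortion at least $1/M$. Hence
\begin{equation}
\label{few}
\Gamma\ge\frac mM\,(k-2\,\E X).
\end{equation}

For the other direction we use entropy $H$ and mutual information $I$, measured
in nats. Given $(A,Z^{t-1})$, the variable $\hat Z_t$ is a function of the
uniform variable $Z_t$. Either this function is the identity, in which case
$\hat Z_t$ has conditional entropy $\ln M$, or the conditional probability that
$\hat Z_t\ne Z_t$ is at least $1/M$. Now $Y^{t-1}$ is a function of
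$(A,Z^{t-1})$, and $\hat Z_t$ is a function of $Y^t$. Therefore
\[
H(Y_t\mid A,Y^{t-1})\ge H(\hat Z_t\mid A,Z^{t-1})
\ge\bigl(1-M\,\PP\{\hat Z_t\ne Z_t\}\bigr)\ln M .
\]
Sum over $t\le T$. Since $H(Y^T)\le T\ln M$ and
$\sum_{t\le T}\PP\{\hat Z_t\ne Z_t\}\le\Gamma$, and since $W$ is a function of
$Y^T$,
\begin{equation}
\label{info}
I(A_1;W)\le I(A;Y^T)\le\Gamma M\ln M .
\end{equation}

Let $A_1'$ be a copy of $A_1$ independent of $W$. It contains a given set of $l$
indices with probability at most $(2^k/N)^l$. As $|W|\le T\le k^2$ and
$N\ge2^{4k}$,
\[
\E\,2^{k|W\cap A_1'|}
=\E\sum_{S\subseteq W\cap A_1'}(2^k-1)^{|S|}
\le\left(1+\frac{2^{2k}}{N}\right)^T\le\exp(1).
\]
The variational inequality for relative entropy states that
$\E f(A_1,W)\le I(A_1;W)+\ln\E\exp f(A_1',W)$ for every real function $f$.
Applying it to $f(A_1,W)=(k\ln2)|W\cap A_1|$ and using (\ref{info}) gives
\begin{equation}
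\label{many}
(k\ln2)\,\E X\le\Gamma M\ln M+1 .
\end{equation}

If $\E X\le k/4$, then (\ref{few}) gives $\Gamma\ge T/(2M)$. If $\E X>k/4$,
then (\ref{many}) and $k\ge4$ give
\[
\Gamma M\ln M\ge\frac{k^2\ln2}{4}-1\ge\frac{k^2}{12}.
\]
The asserted bound holds in both cases. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm3}:} Lemma \ref{low1} bounds $R_n(\F)$
below by a positive multiple of $\min\{1,\sqrt{(\ln N)/n}\}$. When it applies,
Lemma \ref{low2} gives a positive multiple of $\min\{1,(\ln N)^2/n\}$. Both
multiples depend only on $M$. When Lemma \ref{low2} does not apply, either
$N<2^{16}$ or $n<\frac14\log_2N$, and then the second minimum is at most $C$
times the first. The theorem follows because
$\min\{1,a+b\}\le\min\{1,a\}+\min\{1,b\}$ for $a,b\ge0$. $\Box$

\end{document}
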